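\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\QQ}{\mathcal Q}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\wM}{\widetilde M}
\newcommand{\oM}{\overline M}
\newcommand{\reg}{{\operatorname{reg}}}
\newcommand{\irr}{{\operatorname{irr}}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bC}{\mathbf C}

\begin{document}
\title[Quadratic differentials in arbitrary genus]{Quadratic differentials in arbitrary genus:\\ non-varying and varying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen and M\"oller found a list of strata of quadratic differentials of genus at most four in which all Teichm\"uller curves have the same sum of Lyapunov exponents. They expected that, apart from hyperelliptic components, there are no others.

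We prove the cohomological form of this conjecture, in every genus and for any number of poles. On the partial compactification that contains the Teichm\"uller curves, the Hodge class of a non-hyperelliptic component is proportional to the tautological class if and only if the component is on their list. We also prove the original conjecture for almost all strata: the proportion of non-varying strata among those of dimension $d$ is $O(d^{-1/2})$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\QQ(d_1,\ldots,d_n)$ be a stratum of quadratic differentials of genus $g\geq1$ with at most simple poles. Every Teichm\"uller curve $C$ in it has a sum of Lyapunov exponents $L^+(C)$. A component of the stratum is \emph{non-varying} if this number is independent of $C$, and \emph{varying} otherwise.

Hyperelliptic components are non-varying by \cite{EKZ}. Chen and M\"oller \cite{CM14} found two infinite families in genus one and $52$ further components in genus two, three and four, which we recall in Table~\ref{tab:list}. They expected this list to be complete. Their evidence was a computer search in small dimension, and they pointed out that they could not prove that large strata vary.

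For abelian differentials, the analogous list of \cite{CM12, YZ} was recently shown to be complete by Chen \cite{C26}, using estimates and computer calculations for torus covers. He deduced that the tautological class is non-zero on all other components. For strata with many simple zeros, non-vanishing results for tautological classes had been obtained in \cite{CL}. The quadratic case has two additional difficulties. A fixed genus contains infinitely many strata, and singularities of odd order can only lie over the four corners of the pillowcase.

Let $M$ be a component of a projectivized stratum. Its Teichm\"uller curves become complete in the partial compactification $\wM$ by surfaces of polar type introduced in \cite{CM14}. If $\lambda$ and $\eta$ denote the Hodge class and the tautological class on $\wM$, then
$$L^+(C)=2\,\frac{\lambda\cdot C}{\eta\cdot C}.$$
We call $M$ \emph{cohomologically non-varying} if $\lambda$ is a multiple of $\eta$ in $H^2(\wM,\bQ)$. Such a component is non-varying. Our first main result is the classification of these components.

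\begin{theorem}\label{thm:main}
A non-hyperelliptic component of a stratum of quadratic differentials of positive genus is cohomologically non-varying if and only if it appears in Table~\ref{tab:list}. In particular, for $g\geq5$ the classes $\lambda$ and $\eta$ are linearly independent on every non-hyperelliptic component, whatever the number of poles.
\end{theorem}

Two methods are known for proving that a non-hyperelliptic component is non-varying. One uses a divisor of Brill-Noether type that avoids the Teichm\"uller curves \cite{CM12,CM14}, and the other a filtration of the Hodge bundle by orders of vanishing \cite{YZ}. The theorem shows that no such divisor or filtration exists on $\wM$ for any further component.

\begin{corollary}\label{cor:methods}
Let $M$ be a non-hyperelliptic component of positive genus that is not in Table~\ref{tab:list}.

(1) If a class $a\lambda+\sum b_i\psi_i+c\delta$ vanishes on $\wM$, then $a+12c=0$. Such a relation therefore puts no constraint on $L^+$.

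(2) Let $0=A_0<A_1<\cdots<A_{2g-1}$ be divisors supported on the singularities, with $\deg A_k=k$. Then one of the functions $h^0(X,\omega_X(-A_k))$ is non-constant on $\wM$.
\end{corollary}

Our second main result concerns the Teichm\"uller curves themselves.

\begin{theorem}\label{thm:generic}
Fix $\beta<2/3$ and let $g$ be sufficiently large. A stratum $\QQ(d_1,\ldots,d_n)$ of genus $g$ is varying if it has at least eight simple poles, $n\leq g^\beta$, and $d_i\leq g^\beta$ for all $i$.
\end{theorem}

A typical signature of dimension $d$ has about $\sqrt d$ poles and satisfies these hypotheses.

\begin{corollary}\label{cor:density}
Among the strata of quadratic differentials of dimension $d$, the proportion of those having a non-varying component is $O(d^{-1/2})$.
\end{corollary}

We do not settle the original conjecture in full. A component outside Table~\ref{tab:list} and outside the range of Theorem~\ref{thm:generic} could still be non-varying. By Theorem~\ref{thm:main}, this would require a non-zero class $\lambda-t\eta$ of degree zero on all its Teichm\"uller curves.

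The idea behind Theorem~\ref{thm:main} is that being cohomologically non-varying is inherited when two singularities collide or a handle is removed (Proposition~\ref{prop:restrict}). The reason is that the normal bundle of the corresponding boundary divisor is itself a multiple of $\eta$. This reduces all strata to finitely many, for which we rely on the computer-assisted results of \cite{CM14}. No new computer calculation is needed. Restriction to a boundary stratum with a fixed tail is also used in \cite[Corollary~1.9]{C26}, there to produce non-tautological classes.

For Theorem~\ref{thm:generic} we compare two Hurwitz spaces of pillowcase covers that differ only in the position of four poles. The use of covers of small degree follows \cite{C26}, and the character method for counting them follows \cite{LiS}.

The paper is organized as follows. Section~\ref{sec:back} contains background and the known list, and Section~\ref{sec:boundary} two results on the boundary of a stratum. The two implications of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:outside} and~\ref{sec:inside}. Section~\ref{sec:covers} treats pillowcase covers and is independent of Sections~\ref{sec:boundary} to~\ref{sec:inside}.

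\section{Background on moduli spaces}\label{sec:back}

\subsection{Strata and their components}
A signature $\mu=(d_1,\ldots,d_n)$ has entries $d_i\geq1$ or $d_i=-1$ with sum $4g-4$. We list them in decreasing order and write $p$ for the number of poles. The stratum $\QQ(\mu)$ consists of differentials that are not global squares, and has dimension $2g-2+n$. We use the following facts from \cite{MS,La,CM14}.

The only empty strata have signature $\emptyset$, $(1,-1)$, $(4)$ or $(3,1)$. In genus one all strata are connected, and by convention we count them as non-hyperelliptic. Hyperelliptic components have $n\leq4$. The \emph{exceptional} signatures
$$(9,-1),\ (6,3,-1),\ (3,3,3,-1),\ (12),\ (9,3),\ (6,6),\ (6,3,3),\ (3,3,3,3)$$
have two non-hyperelliptic components, labeled $\reg$ and $\irr$. Every other non-empty stratum of positive genus has exactly one non-hyperelliptic component, except when $g=2$ and $p=0$, where there is none.

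We label the singularities $z_1,\ldots,z_n$. This is a finite cover and does not affect linear relations between $\lambda$ and $\eta$.

\subsection{Compactifications and divisor classes}
Let $\oM$ be the compactification of a projectivized component $M$ by multi-scale differentials \cite{CMZ}. It is a smooth proper Deligne-Mumford stack with normal crossing boundary. A point of $\oM$ has an underlying stable pointed curve, whose components are arranged in levels and carry non-zero quadratic differentials. The passage between two consecutive levels has a local parameter $s$, which defines a branch of the boundary. A node joining these two levels has equation $xy=s^m$ with $m>0$.

We let $\wM\subset\oM$ be the open set of points with a single level. There $q$ is non-zero on every component and has a double pole at every node. These are the surfaces of polar type of \cite[Section~2.4]{CM14}.

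The class $\eta$ is the first Chern class of the line bundle on $\oM$ spanned by the top level differential. We write $\psi_i$ for the cotangent class at $z_i$ and $\delta$ for the total boundary class of $\overline{\mathcal M}_{g,n}$. On $\wM$ we have
\begin{equation}\label{eq:rel}
\eta=(d_i+2)\psi_i,\qquad 12\lambda=6\kappa\eta+\delta,\qquad\text{where}\quad
\kappa=\frac1{24}\sum_i\frac{d_i(d_i+4)}{d_i+2}.
\end{equation}
The first relation comes from the leading coefficient of $q$ at $z_i$. The second is Noether's formula, evaluated as in \cite[Proposition~4.2]{CM14}.

By \cite[Section~4]{CM14}, the closure of a Teichm\"uller curve $C$ in $\wM$ is complete. The degree $\chi=\eta\cdot C$ is the negative of the Euler characteristic of $C$, and
\begin{equation}\label{eq:L}
L^+(C)=\frac{2\lambda\cdot C}{\chi}=\kappa+\frac{\delta\cdot C}{6\chi}.
\end{equation}
Square-tiled surfaces generate Teichm\"uller curves and are dense in $M$. In particular $\eta\neq0$ on $\wM$.

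\subsection{The known list}
In the table, a non-exceptional signature stands for its non-hyperelliptic component.

\begin{table}[h]
$$\begin{array}{|c|l|}
\hline
g&\text{Components}\\ \hline
1&(m,-1^m)\text{ for }m\geq2,\quad (m,1,-1^{m+1})\text{ for }m\geq1\\ \hline
2&\text{all non-hyperelliptic components with }n\leq4,\\
 &(4,3,-1^3),\ (3,2,1,-1^2)\\ \hline
3&\text{all non-hyperelliptic components with }n\leq3,\\
 &(7,3,-1^2),\ (5,3,1,-1),\ (4,3,2,-1),\ (3,3,1,1),\ (3,2,2,1),\ (3,3,3,-1)^\reg\\ \hline
4&\text{all non-hyperelliptic components with }n\leq2\text{ except }(6,6)^\irr,\\
 &(8,3,1),\ (7,3,2),\ (5,4,3),\ (6,3,3)^\reg,\ (3,3,3,3)^\reg\\ \hline
\end{array}$$
\caption{The list of Chen and M\"oller.}\label{tab:list}
\end{table}

\begin{theorem}[{\cite[Theorems 6.2, 7.2, 8.1, 9.1, 10.1, 11.1, Appendix C]{CM14}}]\label{thm:CM}
The components in Table~\ref{tab:list} are non-varying. Every other non-hyperelliptic component with
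$$g=2,\ n\leq5,\qquad\text{or}\qquad g=3,\ n\leq4,\qquad\text{or}\qquad g=4,\ n\leq3$$
is varying. So are $\QQ(3,3,3,3)^\irr$ and $\QQ(16)$.
\end{theorem}

\section{Properties of the boundary}\label{sec:boundary}

\subsection{Colliding singularities and removing handles}
We say that $\mu$ \emph{reduces} to $\mu'$, and write $\mu\to\mu'$, in the following two cases.
\begin{itemize}
\item[(a)] The signature $\mu'$ arises from $\mu$ by replacing two entries $a,b$ with $a+b\geq1$ by their sum.
\item[(b)] We have $\mu=(4g-4)$ and $\mu'=(4g-8)$, where $g\geq6$.
\end{itemize}

\begin{proposition}\label{prop:restrict}
Suppose that $\mu$ is not exceptional and that the non-hyperelliptic component $M$ of $\QQ(\mu)$ is cohomologically non-varying. If $\mu\to\mu'$, then every non-hyperelliptic component $M'$ of $\QQ(\mu')$ is cohomologically non-varying.
\end{proposition}

\begin{proof}
Let $e$ be the new entry of $\mu'$, and let $z$ be the corresponding zero of a surface $(X',q')\in M'$. We first fix a curve $Z$ and a differential $q_Z$ with a pole of order $e+4$ at a point $z'$. In case (a) take
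$$Z=\PP^1,\qquad q_Z=x^a(x-1)^b\,dx^2,\qquad z'=\infty.$$
In case (b) take an elliptic curve with two points $z_1,z'$ that differ by a non-zero two-torsion point, and $q_Z$ with divisor $(4g-4)(z_1-z')$.

Identifying $z$ with $z'$ gives a twisted differential of type $\mu$, with $X'$ on top and $Z$ below. Since $q'$ is not a square, the global residue condition of \cite[Definition~1.4]{BCGGM} holds automatically. By \cite[Theorem~1.5]{BCGGM}, the twisted differential is a limit of differentials of signature $\mu$ on smooth curves. These are not squares, because $q'$ is not.

Suppose that they lie in a hyperelliptic component. The involution then extends to the limit and preserves its top level, so $q'$ is pulled back from $\PP^1$ by a map of degree two. This does not happen for a general point of $M'$. Hence, for general $(X',q')$, the twisted differential underlies a point of $\oM$. There are only finitely many such points.

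Choose an irreducible family of these points that dominates $M'$. Take the closure of its graph in $\oM\times\wM'$, and let $B$ be a resolution of this closure. We obtain maps
$$\iota\colon B\to\oM,\qquad \pi\colon B\to\wM',$$
where $B$ is connected and $\pi$ is proper, surjective and generically finite. At every point of $\iota(B)$ the curve is $X'\cup Z$, and the top level differential $q'$ is non-zero on all components of $X'$. So there are exactly two levels. Since $Z$ is fixed,
$$\iota^*\lambda=\pi^*\lambda,\qquad\iota^*\eta=\pi^*\eta .$$

Let $U\subset\oM$ be the open set of points with at most two levels. Then $U\setminus\wM$ is a disjoint union of smooth connected divisors $\Delta_j$. Assume that $\lambda=t\eta$ on $\wM$. By the Gysin sequence
$$\bigoplus_jH^0(\Delta_j,\bQ)\longrightarrow H^2(U,\bQ)\longrightarrow H^2(\wM,\bQ),$$
we have $\lambda-t\eta=\sum_ja_j\Delta_j$ on $U$ for some $a_j\in\bQ$.

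The image $\iota(B)$ lies in one of these divisors, say $\Delta_1$, and misses the others. The node joining $X'$ to $Z$ has equation $xy=s^m$, where $s$ is a local equation of $\Delta_1$. Thus the branch of the boundary of $\overline{\mathcal M}_{g,n}$ defined by this node pulls back to $m\Delta_1$. The normal bundle of that branch is $T_zX'\otimes T_{z'}Z$, and the second factor is constant. By \eqref{eq:rel},
$$m\,\iota^*\Delta_1=-\pi^*\psi_z=-\frac{\pi^*\eta}{e+2}.$$
Altogether
$$\pi^*\lambda=\Big(t-\frac{a_1}{m(e+2)}\Big)\pi^*\eta .$$
Since $\pi_*\pi^*$ is multiplication by $\deg\pi$, the same relation holds on $\wM'$.
\end{proof}

\subsection{Cusps of Teichm\"uller curves}

\begin{lemma}\label{le:cusp}
Every irreducible component $\Delta$ of $\wM\setminus M$ meets the closure of some Teichm\"uller curve.
\end{lemma}

\begin{proof}
Near a general point of $\Delta$, the smooth surfaces contain a long cylinder around the vanishing cycle. Letting its height tend to infinity leads to a point of $\Delta$, as one sees in the plumbing coordinates of \cite[Proposition~2.2]{CM14}. Choose a square-tiled surface among them.

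By \cite[Proposition~4.4]{CM14}, the cusp in the direction of this cylinder is obtained by making all parallel cylinders infinite. We may stretch the given cylinder first and the others afterwards. Hence the cusp lies in $\Delta$.
\end{proof}

\section{Components outside the list}\label{sec:outside}

In this section we show that a cohomologically non-varying, non-hyperelliptic component appears in Table~\ref{tab:list}. In the range of Theorem~\ref{thm:CM} this is immediate from \eqref{eq:L}.

Call a signature \emph{bad} if one of its non-hyperelliptic components is not cohomologically non-varying. By Proposition~\ref{prop:restrict}, a non-exceptional signature that reduces to a bad one is bad. If $g\geq2$ and $n\geq2$, a reduction of type (a) always exists: merge two zeros if possible, and otherwise merge the zero with a pole.

\subsection{Genus one}
A signature outside the list has at least three zeros, or two zeros of order at least two. By successive reductions it leads to $(1,1,1,-1^3)$ in the first case and to $(2,2,-1^4)$ in the second. We show that these two strata are varying.

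Pull back $dx^2/\big(x(x-1)(x-t)\big)$ to the fixed elliptic curve $y^3=x(x-1)$, respectively $y^4=x(x-1)$. As $t$ varies we obtain a Teichm\"uller curve in the stratum with $\lambda\cdot C=0$. These are among the cyclic covers of \cite{FMZ}.

On the other hand, glue $0$ to $\infty$ in $\PP^1$ and consider
$$q=\prod_i(x-z_i)^{d_i}\,\frac{dx^2}{x^2},\qquad\text{where}\quad\prod_iz_i^{d_i}=1 .$$
The residues at the node match, so this is a surface of polar type with a non-separating node. By Lemma~\ref{le:cusp}, some Teichm\"uller curve has a singular stable fiber after the marked points are forgotten. Its $j$-invariant is non-constant, so $\lambda\cdot C>0$.

\subsection{Genus two}
By induction on $n$, it suffices to show that every signature with $n=6$ is bad. Suppose that $\mu$ is not. By Theorem~\ref{thm:CM}, each of its reductions is $(4,3,-1^3)$ or $(3,2,1,-1^2)$.

Since $(9,-1^5)\to(8,-1^4)$, there are at least two zeros. Merging them preserves $p$, so $p=3$ or $p=2$. If $p=3$, there are three zeros with sum $7$. Each survives the merger of the other two, so each has order $3$ or $4$. This is impossible. If $p=2$, then $\mu$ is $(3,1,1,1,-1^2)$ or $(2,2,1,1,-1^2)$. Both reduce to $(4,1,1,-1^2)$, a contradiction.

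\subsection{Genus three}
It suffices to treat $n=5$. Note that $(3,3,3,-1)$ is bad, because its irregular component varies. So if $\mu$ is not bad, each of its reductions is one of
$$(7,3,-1^2),\quad(5,3,1,-1),\quad(4,3,2,-1),\quad(3,3,1,1),\quad(3,2,2,1).$$
Since $(12,-1^4)\to(11,-1^3)$, there are at least two zeros, and hence $p\leq2$.

If $p=2$, three zeros of order $3$ or $7$ would have sum $10$, which is impossible. If $p=1$, there are four zeros with sum $9$. Any two of them occur together in $(5,3,1)$ or in $(4,3,2)$. They are therefore distinct, and their sum is at least $10$. If $p=0$, the three possible signatures have the reductions
$$(4,1^4)\to(5,1^3),\qquad(3,2,1^3)\to(5,1^3),\qquad(2^3,1^2)\to(2^4).$$
In each case we reach a contradiction.

\subsection{Genus four}
The two non-hyperelliptic components of $\QQ(3,3,3,3)$ are covered by Theorem~\ref{thm:CM}, and this signature is bad. It remains to show that every other signature with $n=4$ is bad. The cases $n\geq5$ then follow by induction.

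As $(6,3,3)$ is bad, a counterexample could only reduce to $(8,3,1)$, $(7,3,2)$ or $(5,4,3)$. A signature with $n=4$ and a pole has a reduction with a pole. So there are four zeros, any two of which occur together in one of these triples. They are distinct with sum $12$, which leaves $(6,3,2,1)$ and $(5,4,2,1)$. But none of the triples contains both $2$ and $1$.

\subsection{Genus five and higher}
There are no exceptional signatures in this range. Merging first all zeros and then all poles leads to $(4g-4)$. Reductions of type (b) then lead to $(16)$, which is bad by Theorem~\ref{thm:CM}. This proves the `only if' part of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:methods}]
By \eqref{eq:rel}, the class in (1) is $(a+12c)\lambda$ plus a multiple of $\eta$. Since $\lambda$ and $\eta$ are independent, (1) follows.

If all the functions in (2) are constant, the spaces $H^0(X,\omega_X(-A_k))$ form a filtration of the Hodge bundle by subbundles, ending in zero. Write $A_{k+1}=A_k+z_i$. Evaluation at $z_i$ identifies the $k$-th quotient, if it is non-zero, with a power of the cotangent line at $z_i$. Hence $\lambda$ is a combination of the $\psi_i$, and so a multiple of $\eta$. This is a contradiction.
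\end{proof}

\section{Components in the list}\label{sec:inside}

The results of \cite{CM14} concern Teichm\"uller curves. The following lemma turns them into relations on all of $\wM$.

\begin{lemma}\label{le:det}
Let $A=\sum a_iz_i$ be effective of degree $g$. Suppose that for every Teichm\"uller curve $C$ in $M$ we have $h^0(X,A)=1$ on all smooth fibers, and
\begin{equation}\label{eq:value}
L^+(C)=\sum_i\frac{a_i(a_i+1)}{d_i+2}.
\end{equation}
Then $M$ is cohomologically non-varying.
\end{lemma}

\begin{proof}
Restriction $H^0(X,\omega_X)\to H^0(A,\omega_X|_A)$ defines a map of vector bundles of rank $g$ on $\wM$. On a smooth curve it is an isomorphism precisely when $h^0(X,A)=1$. Its determinant therefore cuts out an effective divisor $W$ of class
$$-\lambda+\sum_i\binom{a_i+1}2\psi_i ,$$
and $W\cap M$ is disjoint from all Teichm\"uller curves. By \eqref{eq:rel}, it suffices to show that $W$ is empty.

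Suppose that $W\cap M\neq\emptyset$. If a Teichm\"uller disc meets $W$ in an isolated point, then by Hurwitz's theorem all nearby discs meet $W$. This contradicts the density of square-tiled surfaces.

So $W\cap M$ is a union of Teichm\"uller discs. After passing to canonical double covers, it is a union of affine invariant submanifolds of codimension one \cite{EMM}. The tangent space of such a submanifold projects to a subspace of codimension at most one in the anti-invariant absolute cohomology. This subspace is symplectic \cite{AEM}, so it is the whole space, which is defined over $\bQ$. By \cite[Theorem~1.5]{Wr}, the submanifold is then defined over $\bQ$. It therefore contains square-tiled surfaces, again a contradiction.

Hence $W$ is supported on $\wM\setminus M$. By \eqref{eq:L} and \eqref{eq:value}, we have $W\cdot C=0$ for all Teichm\"uller curves. Lemma~\ref{le:cusp} now shows that $W$ is empty.
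\end{proof}

\begin{proof}[Proof of the `if' part of Theorem~\ref{thm:main}]
Consider the following components and divisors.
$$\begin{array}{|l|l|l|}
\hline
\text{Components}&A&L^+\\ \hline
(m,-1^m),\ (m,1,-1^{m+1})&z_1&2/(m+2)\\ \hline
(4,3,-1^3),\ (3,2,1,-1^2)&z_1+z_2&11/15,\ 9/10\\ \hline
(7,3,-1^2),\ (5,3,1,-1)&2z_1+z_2&16/15,\ 44/35\\
(4,3,2,-1),\ (3,3,1,1)&z_1+z_2+z_3&37/30,\ 22/15\\
(3,2,2,1),\ (3,3,3,-1)^\reg&z_1+z_2+z_3&7/5,\ 6/5\\ \hline
(13,-1)&4z_1&4/3\\
(8,3,1)&3z_1+z_2&8/5\\
(6,6)^\reg&2z_1+2z_2&3/2\\
(7,3,2),\ (5,4,3),\ (6,3,3)^\reg&2z_1+z_2+z_3&47/30,\ 167/105,\ 31/20\\
(3,3,3,3)^\reg&z_1+z_2+z_3+z_4&8/5\\ \hline
\end{array}$$
The last column is taken from \cite{CM14} and agrees with \eqref{eq:value}. The condition $h^0(X,A)=1$ is automatic in genus one. For the regular components it is their defining property \cite[Theorems~1.1 and~1.2]{CM14}. In the other cases it is the disjointness from the Weierstrass or Brill-Noether divisor proved in \cite[Sections~9 to~11]{CM14}. So Lemma~\ref{le:det} applies to all of them.

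The rest of Table~\ref{tab:list} follows from Proposition~\ref{prop:restrict}, using the reductions below. No signature to the left of an arrow is exceptional. In genus two we use
\begin{gather*}
(4,3,-1^3)\to(7,-1^3),\,(4,2,-1^2),\,(3,3,-1^2);\\
(3,2,1,-1^2)\to(5,1,-1^2),\,(3,1,1,-1),\,(2,2,1,-1);\\
(4,2,-1^2)\to(4,1,-1),\,(3,2,-1);\qquad(7,-1^3)\to(6,-1^2)\to(5,-1).
\end{gather*}
In genus three we use
\begin{gather*}
(7,3,-1^2)\to(10,-1^2),\,(7,2,-1),\,(6,3,-1);\\
(5,3,1,-1)\to(8,1,-1),\,(5,4,-1);\qquad(8,1,-1)\to(9,-1),\,(7,1);\\
(3,3,1,1)\to(6,1,1),\,(4,3,1),\,(3,3,2);\qquad(3,2,2,1)\to(5,2,1),\,(4,2,2);\\
(4,3,1)\to(5,3),\,(4,4);\qquad(4,2,2)\to(6,2);\qquad(7,1)\to(8).
\end{gather*}
In genus four we use
$$(8,3,1)\to(11,1),\,(9,3),\,(8,4);\qquad(7,3,2)\to(10,2),\,(7,5);\qquad(11,1)\to(12).\qedhere$$
\end{proof}

In particular, the non-varying property of $\QQ(6,3,-1)^\irr$, $\QQ(9,3)^\irr$ and $\QQ(12)^\irr$, which needed a separate argument in \cite{CM14}, is inherited from larger strata.

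\section{Varying strata: pillowcase covers}\label{sec:covers}

In this section we prove Theorem~\ref{thm:generic}. We may assume $1/2\leq\beta<2/3$. All estimates are for $g\to\infty$, with constants depending only on $\beta$. The stratum is connected, since $g\geq5$ and $n\geq8$.

\subsection{Averages over Hurwitz spaces}
Let $\bC=(C_1,\ldots,C_4)$ be conjugacy classes of $S_D$. Let $H(\bC)$ be the set of tuples $(\sigma_i)\in\prod C_i$ with $\sigma_1\sigma_2\sigma_3\sigma_4=1$, with the uniform measure. A transitive tuple defines a connected cover of $\PP^1$ branched over $0,1,\infty,t$. The pullback of $dx^2/\big(x(x-1)(x-t)\big)$ has a point of order $\ell-2$ for each cycle of length $\ell$ of each $\sigma_i$. As $t$ varies, these covers trace out Teichm\"uller curves.

Write $m_\ell(\gamma)$ for the number of $\ell$-cycles of a permutation $\gamma$, and put
$$S(\gamma)=\sum_\ell\frac{m_\ell(\gamma)}\ell .$$
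For $j=2,3,4$, let $\gamma_j$ be the monodromy along a simple loop around the first and the $j$-th branch point. After a braid move, which preserves transitivity, $\gamma_j$ is the product of the entries from $C_1$ and $C_j$. The following formula is standard, see \cite{C13,EKZ}.

\begin{lemma}\label{le:average}
The mean of $L^+$ over the transitive tuples in $H(\bC)$ is
$$\kappa+\frac16\sum_{j=2}^4\EE\big[S(\gamma_j)\mid\text{transitive}\big].$$
\end{lemma}

\begin{proof}
For a component of the Hurwitz space, $\chi$ equals its degree over $\mathcal M_{0,4}$. At a cusp of local degree $w$ over the $j$-th boundary point, an $\ell$-cycle of $\gamma_j$ gives a node $xy=s^{w/\ell}$. This cusp thus contributes $wS(\gamma_j)$ to $\delta\cdot C$. Now apply \eqref{eq:L}.
\end{proof}

\subsection{Two choices of branching}
Give each zero the weight $d_i+2$. Distribute the zeros greedily over the four corners, so that the total weights $\Sigma_1,\ldots,\Sigma_4$ differ by at most $d_1+2$. Let $D$ be the least integer with
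$$D\equiv\Sigma_1\pmod2,\qquad D\geq\max_i\Sigma_i+p+6 .$$
Put $f_1=0$. For $i=2,3$ choose $f_i\in\{0,1\}$ with $\Sigma_i+f_i\equiv D$ modulo two, and put $f_4=p-f_2-f_3$. The sum $\sum(d_i+2)=4g-4+2n$ is even, so $\Sigma_4+f_4\equiv D$ as well.

Let $C_i$ have one cycle of length $d+2$ for each zero of order $d$ at the $i$-th corner, $f_i$ fixed points, and transpositions otherwise. The total number of cycles is $2D-2g+2$. Hence the product of the four signs is $+1$.

We obtain $\bC'$ from $\bC$ by two changes. In $C_3$ we replace two transpositions by four fixed points, and in $C_4$ we replace four fixed points by two transpositions. The signs are unchanged, and transitive tuples of either type give surfaces in our stratum. We have $D\sim g$. In both $\bC$ and $\bC'$:
\begin{itemize}
\item each class has at most $Y$ cycles, where $p\leq Y$ and $Y\asymp D^\beta$;
\item the first class has no fixed point, and the second and third have at most five.
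\end{itemize}

\subsection{Character estimates}
We use three known facts about the irreducible characters $\chi_\nu$ of $S_D$.

\smallskip
(i) \cite[Theorem~1.1]{LaS} For $\sigma\in S_D$, define $e_1,e_2,\ldots\geq0$ by requiring $D^{e_1+\cdots+e_k}$ to be the number of points in cycles of length at most $k$, or $1$ if there are none. Then $|\chi_\nu(\sigma)|\leq\chi_\nu(1)^{\sum_ke_k/k+o(1)}$, uniformly in $\nu$ and $\sigma$.

\smallskip
(ii) \cite[Proposition~2.5]{LiS} Fix $s>0$ and $K\geq1$. The sum of $\chi_\nu(1)^{-s}$ over all $\nu$ whose first row and first column have length at most $D-K$ is $O(D^{-sK})$.

\smallskip
(iii) \cite[I.7, Example~14]{Mac} Let $\nu=(D-k,\tau)$ for a fixed partition $\tau$ of $k$. We call $k$ the \emph{depth} of $\nu$. Then $\chi_\nu$ is a fixed polynomial in $m_1,\ldots,m_k$ of weighted degree $k$, where $m_\ell$ has weight $\ell$. Moreover $\chi_\nu(1)\asymp D^k$.

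\smallskip
For our classes $e_1+\cdots+e_k\leq\beta+o(1)$ for every fixed $k$. The exponent in (i) is thus at most $\beta+o(1)$. For the first three classes $e_1=o(1)$, so it is at most $\beta/2+o(1)$. Since $3\beta/2<1$, there is $\theta>0$ with
\begin{equation}\label{eq:char}
|\chi_\nu(C_i)\chi_\nu(C_j)|\leq\chi_\nu(1)^{1-\theta}\qquad\text{for all }\nu\text{ and }i\neq j .
\end{equation}
The same bound holds after deleting cycles of total length at most $D/2$ from each class.

Fix $j\in\{2,3,4\}$ and let $j',j''$ be the other two indices in this set. Put
$$a_\nu=\frac{\chi_\nu(C_1)\chi_\nu(C_j)}{\chi_\nu(1)},\qquad
b_\nu=\frac{\chi_\nu(C_{j'})\chi_\nu(C_{j''})}{\chi_\nu(1)} .$$
By Frobenius' formula, $a=\sum a_\nu\chi_\nu$ is the density of the product of independent uniform elements of $C_1$ and $C_j$. Likewise $b=\sum b_\nu\chi_\nu$ is the density for the other pair. Let $\langle\,,\rangle$ be the normalized inner product on $S_D$. Then $\gamma_j$ has density $ab/\langle a,b\rangle$, and
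\begin{equation}\label{eq:count}
|H(\bC)|=\langle a,b\rangle\,\frac{\prod_i|C_i|}{D!},\qquad\langle a,b\rangle=2+o(1).
\end{equation}
The last equality follows from \eqref{eq:char} and (ii). For the same reason $\|a\|^2$ and $\|b\|^2$ are $2+o(1)$.

Fix $K$ with $\theta K\geq4$. Let $a^+$ and $b^+$ be the parts of $a$ and $b$ of depth at most $K$. Let $\epsilon$ be the product of the signs of $C_1$ and $C_j$. Pairing each partition with its transpose and using (ii), we get
\begin{equation}\label{eq:trunc}
\|a-(1+\epsilon\sgn)a^+\|=O(D^{-4}),\qquad\|b-(1+\epsilon\sgn)b^+\|=O(D^{-4}).
\end{equation}

\subsection{The effect of moving four poles}
Let $T_j(\bC)$ be the mean of $S(\gamma_j)$ over all of $H(\bC)$.

\begin{proposition}\label{prop:move}
We have $T_j(\bC),T_j(\bC')=O(1)$ and
$$\sum_{j=2}^4\big(T_j(\bC')-T_j(\bC)\big)=\frac{4(f_4-f_3-4)}D+o\Big(\frac pD\Big).$$
\end{proposition}

\begin{proof}
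Let $\EE_\epsilon$ denote the mean over permutations of sign $\epsilon$, and put $s_{\nu\rho}=\EE_\epsilon[S\chi_\nu\chi_\rho]$. Characters of depth at most $K$ are orthonormal for $\EE_\epsilon$ when $D$ is large. Since $0\leq S\leq D$, equation \eqref{eq:trunc} gives
\begin{equation}\label{eq:T}
T_j=\frac{\sum_{\nu,\rho}s_{\nu\rho}\,a_\nu b_\rho}{\sum_\nu a_\nu b_\nu}+O(D^{-3}),
\end{equation}
where the sums run over partitions of depth at most $K$.

The numbers $s_{\nu\rho}$ are the same for $\bC$ and $\bC'$. They are bounded by H\"older's inequality and (iii), because $S$ has bounded second moment and each $m_\ell$ has bounded moments. For the trivial character $\mathbf1$ we have $a_{\mathbf1}=b_{\mathbf1}=1$. All other $a_\nu$ and $b_\nu$ in \eqref{eq:T} are $o(1)$ by \eqref{eq:char}. So $T_j=O(1)$. On the segment joining the values for $\bC$ and $\bC'$, the derivative of the fraction in \eqref{eq:T} with respect to $a_\nu$ or $b_\nu$ is $s_{\nu\mathbf1}+o(1)$.

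\emph{Depth one.} Here $\chi_\nu=m_1-1$. We have $\EE_\epsilon[m_1(m_1-1)]=1$. For $2\leq\ell\leq D-3$ we have $\EE_\epsilon[m_\ell m_1]=\EE_\epsilon[m_\ell]=1/\ell$. Hence $s_{\nu\mathbf1}=1+O(1/D)$.

As $j$ varies, $a_\nu$ and $b_\nu$ run through the six numbers
$$\frac{(f_i-1)(f_{i'}-1)}{D-1},\qquad i<i'.$$
Passing to $\bC'$ replaces $(f_3,f_4)$ by $(f_3+4,f_4-4)$. Each of the six numbers changes by $O(p/D)$, and their sum changes by $4(f_4-f_3-4)/(D-1)$.

\emph{Depth $k\geq2$.} By (iii), the numerator of $a_\nu$ or $b_\nu$ is a polynomial in the cycle counts of two classes, of weighted degree at most $k$ in each. These counts change by bounded amounts. So the change of the numerator is a bounded combination of monomials of total weighted degree at most $2k-1$.

The variable $m_1(C_4)$ is at most $p$, the other variables $m_1$ are bounded, and $m_\ell\leq Y$ for $\ell\geq2$. Each monomial is therefore $O(p^uY^v)$ with $u\leq k$ and $u+2v\leq2k-1$. If $u=0$, this is $O(Y^{k-1})$. If $u\geq1$, it is $O(pY^{u-1+v})$, and $u-1+v\leq\frac32(k-1)$. In both cases the change of $a_\nu$ or $b_\nu$ is
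$$O\Big(\frac pD\Big(\frac{Y^{3/2}}D\Big)^{k-1}\Big)=o\Big(\frac pD\Big).$$
The claim follows from the mean value theorem.
\end{proof}

\subsection{Disconnected covers}

\begin{proposition}\label{prop:trans}
For both $\bC$ and $\bC'$, conditioning on transitivity changes $T_j$ by $o(p/D)$.
\end{proposition}

\begin{proof}
We first show that a tuple is intransitive with probability $O(pD^{-4/3})$. For $k\leq D/2$, let $I_k$ be the expected number of $k$-element subsets invariant under the tuple. We have $I_1=0$, since $C_1$ has no fixed point.

On an invariant subset the tuple has cycle types $\rho=(\rho_1,\ldots,\rho_4)$. Let $B(C_i,\rho_i)$ be the number of ways to select cycles of type $\rho_i$ from an element of $C_i$. Let $z(\rho_1)$ be the order of the centralizer of $\rho_1$ in $S_k$. We have
$$|H(\rho)|\leq|\rho_2|\,|\rho_3|\,|\rho_4|,\qquad
|H(\bC-\rho)|\leq\frac{3\prod_i|C_i-\rho_i|}{(D-k)!}.$$
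The second bound follows from \eqref{eq:char} for the complementary classes $C_i-\rho_i$, together with (ii). Now use \eqref{eq:count} and the identity $|\rho_i|\,|C_i-\rho_i|/|C_i|=B(C_i,\rho_i)/\binom Dk$. We obtain
\begin{equation}\label{eq:Ik}
I_k\ll\binom Dk^{-2}\Big(\sum_{\rho_1}z(\rho_1)B(C_1,\rho_1)\Big)\prod_{i=2}^4\sum_{\rho_i}B(C_i,\rho_i).
\end{equation}

If $k>D^{3/4}$, each sum in \eqref{eq:Ik} is at most $(2D)^Y$, while $\binom Dk\geq2^k$. As $Y\log D=o(D^{3/4})$, these $k$ contribute $O(D^{-2})$ in total.

Let $k\leq D^{3/4}$, and put $Z=\max(k,Y)$ and $w=\max(p,\sqrt{kZ})\leq Z$. A type $\rho_1$ has at most $k/2$ cycles, the product of their lengths is at most $2^k$, and there are at most $2^k$ types. So the first sum is at most $4^kY^{k/2}$.

For $i\geq2$, the sum is the coefficient of $x^k$ in $\prod_\ell(1+x^\ell)^{m_\ell(C_i)}$. For $0<x\leq1$ it is therefore at most $x^{-k}\exp(m_1(C_i)x+Yx^2)$. Take $x=\sqrt{k/Z}$ for $i=2,3$ and $x=k/w$ for $i=4$. With $\binom Dk\geq(D/k)^k$ we find a constant $c$ such that
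$$I_k\leq\Big(\frac{c\,Y^{1/2}Zw}{D^2}\Big)^k .$$
The expression in parentheses is at most $D^{-1/6}$ for large $D$. So the terms with $k\geq12$ contribute $O(D^{-2})$. For $2\leq k\leq11$ we get
$$I_k\ll\frac{Y^3\max(p^2,Y)}{D^4}\leq\frac{pY^4}{D^4}\ll pD^{-4/3}.$$
This proves the bound on the probability.

Next we bound the tail of $S(\gamma_j)$. The value $S(\gamma)$ is at most the number of cycles of $\gamma$. The mean of $2^{\#\text{cycles}}$ on $S_D$ is $D+1$. So the event $S>D^{1/6}$ has uniform measure at most $(D+1)2^{-D^{1/6}}$. Since $|a^+|\leq D^{O(1)}$, equation \eqref{eq:trunc} and the Cauchy-Schwarz inequality show that this event has probability $O(D^{-4})$ for $\gamma_j$.

The intransitive tuples thus contribute $O(D^{1/6}\cdot pD^{-4/3}+D^{-3})=o(p/D)$ to $T_j$. Since $T_j=O(1)$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Lemma~\ref{le:average} and Propositions~\ref{prop:move} and~\ref{prop:trans}, the means of $L^+$ for $\bC'$ and $\bC$ differ by
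$$\frac{2(f_4-f_3-4)}{3D}+o\Big(\frac pD\Big).$$
For $p\geq8$ we have $f_4-f_3-4\geq p-7\geq p/8$. The difference is therefore positive for large $g$, and the stratum is varying.
\end{proof}

\subsection{Counting strata}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
The numbers $d_i+2$ identify the signatures of dimension $d$ with the partitions of $2d$ that have no part equal to $2$ and whose length $n$ satisfies $n\equiv d$ modulo two and $n\leq d+2$. Let $P$ be the partition function. We use its Hardy-Ramanujan-Rademacher expansion.

There are $P(2d)-P(2d-2)\asymp P(2d)/\sqrt d$ partitions without a part $2$. The difference between the numbers of those of even and of odd length has generating function $(1+x^2)\prod_k(1-x^{2k-1})$. Its coefficients are exponentially smaller in $\sqrt d$. So asymptotically half of these partitions have the correct parity.

At most $2\sum_{m>d^{0.55}}P(2d-m)$ partitions have largest part or length greater than $d^{0.55}$. This is smaller than $P(2d)$ by more than any power of $d$. The remaining signatures have $g\sim d/2$, and satisfy $n\leq g^{0.6}$ and $d_i\leq g^{0.6}$ for large $d$.

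Finally, put $m=2d-p$. The number of partitions with exactly $p$ parts $1$ and no part $2$ is
$$P(m)-P(m-1)-P(m-2)+P(m-3),$$
which is $O(P(2d)/d)$ for $p\leq7$. Hence all but a proportion $O(d^{-1/2})$ of the strata satisfy the hypotheses of Theorem~\ref{thm:generic} with $\beta=0.6$.
\end{proof}

\end{document}
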